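\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\omega}
\newcommand{\Cantor}{2^\omega}
\newcommand{\Strings}{2^{<\omega}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Dim}{Dim}
\title[Uncountable $K$-degrees]{A $K$-degree is uncountable exactly when its complexity grows at an intermediate rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D32; Secondary 68Q30}
\keywords{Kolmogorov complexity, $K$-degree, $C$-degree, effective dimension}
\begin{document}
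\begin{abstract}
The $K$-degree of a sequence is uncountable if and only if its
initial-segment complexity grows, uniformly on all intervals, at a rate
bounded away from $0$ and $1$. In every other case the complexity
function, known only to within an additive constant, computes the
sequence. In particular, all $K$-degrees of effective dimension one are
countable. The same criterion describes the uncountable $C$-degrees.
\end{abstract}
\maketitle

\section{Introduction}

Prefix-free Kolmogorov complexity attaches to each $X\in\Cantor$ its
\emph{complexity function}
\[
 K_X(n)=K(X\restr n).
\]
This function says how much information the prefixes of $X$ contain.
It does not appear to say what that information is. We show that it
does, apart from one class of sequences which can be described exactly.

Following Downey, Hirschfeldt and LaForte~\cite{DHL}, write $X\leq_KY$
if $K_X\leq K_Y+O(1)$, and $X\equiv_KY$ if $K_X=K_Y+O(1)$. The
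\emph{$K$-degree} of $X$ is $\{Y:Y\equiv_KX\}$. Its cardinality measures
how much is lost in passing from a sequence to its complexity function
modulo bounded error.

Recent work has concentrated on upper bounds in this order.
Liu~\cite{Liu} proved that no $K$-degree is maximal. Zhao~\cite{Zhao}
proved that the degrees of effective Hausdorff dimension one are cofinal,
and that the degrees of Kurtz random sequences are cofinal as well.
Wang~\cite{Wang} studied pairs of degrees without an upper bound. Behind
much of this work is the question of Miller and
Nies~\cite[Question~9.8]{MN} whether the $1$-random degrees are cofinal.
Barmpalias and Liu~\cite{BL} refuted its analogue for $rK$-reducibility.
We do not answer that question. Our subject is the degrees themselves,
including those in Zhao's two cofinal classes.

Several kinds of $K$-degree are known to be countable, for different
reasons. By results of Chaitin and Zambella, only $O(2^c)$ sequences
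satisfy $K_X(n)\leq K(n)+c$ for all $n$, so the least degree is countable;
see~\cite{DH,Nies}. More generally, if $K_X(n)\leq K(n)+O(1)$ for
infinitely many $n$, then only countably many sequences lie below
$X$~\cite{BV}; see also~\cite{BLcones} on the size of lower cones. At the
other extreme, the degree of a $1$-random sequence is countable. This
follows from the theorem of Miller and Yu~\cite{MY08} that $K$-equivalent
$1$-random sequences are $LR$-equivalent, together with the countability
of the $LR$-degrees; see~\cite{Nies}. Miller~\cite{Miller09} proved that
the whole cone above a $2$-random sequence is countable. On the other
hand, uncountable $K$-degrees exist; see Reimann and Stephan~\cite{RS}.

We determine the cardinality of every $K$-degree. Call
$f\colon\N\to\mathbb R$ \emph{intermediate} if there are $\varepsilon>0$
and $d$ such that
\begin{equation}\label{eq:intermediate}
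 \varepsilon(n'-n)-d\leq f(n')-f(n)\leq(1-\varepsilon)(n'-n)+d
 \qquad(n\leq n').
\end{equation}
Bounded changes to $f$ do not affect this property. Since $K_X$ has
bounded increments, it is intermediate exactly when there is an $\ell$
such that $0<K_X(n+\ell)-K_X(n)<\ell$ for every $n$.

\begin{theorem}\label{thm:main}
For every $X\in\Cantor$, the following are equivalent.
\begin{enumerate}
\item The $K$-degree of $X$ is uncountable.
\item The $K$-degree of $X$ contains a nonempty perfect set.
\item The function $K_X$ is intermediate.
\end{enumerate}
\end{theorem}

The implication from (3) to (2) uses a standard construction. The new
implication, from (1) to (3), comes from a decoding theorem. For a
function $f$ and $c\in\N$, consider the \emph{band}
\[
 \mathcal B(f,c)=\{Y\in\Cantor:(\forall n)\ f(n)\leq K_Y(n)\leq f(n)+c\}.
\]

\begin{theorem}\label{thm:decoding}
There is a constant $\kappa$ with the following property. If
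$f\colon\N\to\mathbb Z$ is not intermediate and $c\in\N$, then
$\mathcal B(f,c)$ has fewer than $2^{c+\kappa}$ members, and each of them
is recursive in $f$.
\end{theorem}

No effectiveness is assumed of $f$, and $\kappa$ does not depend on $f$.
The case $f(n)=K(n)-O(1)$ gives the Chaitin--Zambella bound. The same
bound now holds around the complexity function of any $1$-random
sequence, and of any sequence of dimension one. It is optimal up to the
value of $\kappa$ (Proposition~\ref{prop:sharp}).

It follows that a $K$-degree is countable whenever it has effective
packing dimension one, has effective Hausdorff dimension zero, or contains
a Kurtz random sequence (Corollary~\ref{cor:countable}). The degrees of
Hausdorff dimension one are precisely the upper bounds of the set of all
uncountable degrees (Corollary~\ref{cor:dimension}). With Zhao's theorem,
we obtain above every degree a cone consisting of countable degrees
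(Corollary~\ref{cor:cone}).

We also determine which recursive functions are complexity functions up
to a bounded error: they are the intermediate ones
(Corollary~\ref{cor:recursive}). Sequences with such a complexity function
have been studied under the name of oscillation-free sequences;
see Staiger~\cite{Staiger}. Finally, the criterion of
Theorem~\ref{thm:main} remains true for plain complexity
(Theorem~\ref{thm:plain}).

The proof of Theorem~\ref{thm:decoding} starts from the fact that a
sequence has low complexity at a length which its own bits specify. This
is the mechanism of Martin-L\"of's complexity oscillations~\cite{ML}.
Miller and Yu~\cite{MY08} brought it to the $K$-degrees, and
Wang~\cite{Wang} uses it as well. Liu~\cite{Liu} turns a two-sided
complexity comparison into a loss of complexity which accumulates from
block to block. We obtain an accumulating loss by letting many sequences
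in one band specify different lengths. Each sequence must share the low
points of all the others. Adding up the corresponding a priori
probabilities gives a gain which exceeds the width of the band.

Subsection~\ref{sec:prelim} collects the complexity estimates that we
need. Section~\ref{sec:uncountable} constructs the uncountable degrees.
Section~\ref{sec:decoding} proves Theorems~\ref{thm:decoding}
and~\ref{thm:main}. Section~\ref{sec:consequences} gives the
consequences and treats plain complexity.

\subsection{Preliminaries}\label{sec:prelim}

We abbreviate $X\restr n$ to $X_n$, and $\log$ is the real-valued binary
logarithm. Plain complexity is denoted by $C$. For the standard facts
below, see~\cite{DH,Nies}.

Kraft's inequality states that $\sum_\sigma2^{-K(\sigma)}\leq1$. By the
coding theorem, if $\mu\colon\Strings\to[0,1]$ is left-r.e.\ and
$\sum_\sigma\mu(\sigma)\leq1$, then
\begin{equation}\label{eq:coding}
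 \mu(\sigma)\leq O(1)\cdot2^{-K(\sigma)}.
\end{equation}
We call such a $\mu$ a left-r.e.\ semimeasure. If $\mu$ depends uniformly
on a parameter $z$, the same holds with $K(\sigma\mid z)$ and a constant
independent of $z$. The conditional chain rule is
\begin{equation}\label{eq:chain}
 K(x,y\mid z)=K(x\mid z)+K(y\mid x,K(x\mid z),z)+O(1).
\end{equation}
Adding or deleting one final bit changes $K$ and $C$ by $O(1)$. The
effective Hausdorff and packing dimensions are given by
\[
 \dim(X)=\liminf_n\frac{K(X_n)}n,\qquad
 \Dim(X)=\limsup_n\frac{K(X_n)}n.
\]
Every member of a finite $\Pi^0_1(f)$ class is recursive in $f$, since it
is an isolated path of an $f$-recursive binary tree.

The following lemma describes what a block of $L$ further bits can do to
the complexity of a word.

\begin{lemma}\label{lem:local}
There is a constant $a$ such that the following hold for every $L\geq2$
and $\sigma\in\Strings$, where $e=a\log L$.
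\begin{enumerate}
\item Every $\tau\in2^L$ satisfies $-e\leq K(\sigma\tau)-K(\sigma)\leq L+e$.
\item At least two $\tau\in2^L$ satisfy $K(\sigma\tau)-K(\sigma)\leq e$.
\item At least two $\tau\in2^L$ satisfy $K(\sigma\tau)-K(\sigma)\geq L-e$.
\end{enumerate}
The same is true with $C$ in place of $K$.
\end{lemma}
\begin{proof}
For (1), a self-delimiting code for $L$ allows us to delete or to read $L$
bits. For (2), take $\tau=0^L$ and $\tau=10^{L-1}$.

For (3), list the values $K(\sigma\tau)$, $\tau\in2^L$, in nonincreasing
order with repetitions, and let $s$ be the second entry. At least
$2^{L-1}$ words $\tau$ have $K(\sigma\tau)\leq s$. Apply
\eqref{eq:coding} to
\[
 \mu(\sigma)=\sum_{M\geq2}M^{-2}\sum_{\tau\in2^M}2^{-K(\sigma\tau)}.
\]
Since $\mu(\sigma)\geq L^{-2}2^{L-1-s}$, we get
$K(\sigma)\leq s-L+O(\log L)$, as required.

For $C$, define $s$ in the same way. The words having at least $2^{L-1}$
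extensions by $L$ bits of plain complexity at most $s$ form an r.e.\ set,
uniformly in $s$ and $L$, with fewer than $2^{s+2-L}$ elements. A member
is described by a self-delimiting code for $L$ followed by its index in
exactly $s+2-L$ bits. Hence $C(\sigma)\leq s-L+O(\log L)$.
\end{proof}

\section{Uncountable degrees}\label{sec:uncountable}

An intermediate function can be followed by appending a complex block
whenever the complexity is too low, and a simple block whenever it is too
high. The method is well known; its first half is Levin's construction of
everywhere complex sequences~\cite{DLS}. We include the proof because we
need it for arbitrary intermediate functions.

\begin{proposition}\label{prop:steering}
If $f\colon\N\to\mathbb R$ is intermediate, then there are a constant $c$
and a nonempty perfect set of sequences $Y$ such that
$|K(Y_n)-f(n)|\leq c$ for all $n$. The same is true for $C$.
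\end{proposition}
\begin{proof}
Let $\varepsilon$ and $d$ satisfy \eqref{eq:intermediate}. Choose $L\geq2$
so large that $e=a\log L\leq\varepsilon L-d$ and that the complexity of
the empty word is within $L$ of $f(0)$. Then
\[
 e\leq f(n+L)-f(n)\leq L-e\qquad(n\in\N).
\]
Put $\delta(\sigma)=K(\sigma)-f(|\sigma|)$, and suppose that
$|\delta(\sigma)|\leq L$.

If $\delta(\sigma)\leq0$, take two words $\tau$ as in
Lemma~\ref{lem:local}(3). For each of them $K$ increases by an amount in
$[L-e,L+e]$, so $0\leq\delta(\sigma\tau)-\delta(\sigma)\leq L$.
If $\delta(\sigma)>0$, take two words as in Lemma~\ref{lem:local}(2).
Now $K$ changes by an amount in $[-e,e]$, so
$-L\leq\delta(\sigma\tau)-\delta(\sigma)\leq0$.
In both cases $|\delta(\sigma\tau)|\leq L$.

Starting from the empty word, we obtain a perfect set of sequences $Y$
with $|\delta(Y_{rL})|\leq L$ for all $r$. Both $f$ and $K_Y$ have bounded
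increments, so $\delta(Y_n)$ is bounded independently of $Y$ and $n$.
The proof for $C$ is identical.
\end{proof}

\section{Recovering a sequence from its complexity}\label{sec:decoding}

\subsection{Idea}

Group the lengths into blocks of $q$ lengths each. A sequence $Y$ can use
its early bits to select one length in the next block, and a description
of the prefix of that length need not pay for the selection. In fact the
prefix has such a description starting from every length of the present
block. By the coding theorem, the single number $2^{n-K(Y_n)}$ at the
selected length is at least a constant times the \emph{sum} of these
numbers over the present block.

Suppose that $k$ sequences lie in $\mathcal B(f,c)$ and select $k$
different lengths. Then the sum of $2^{n-f(n)}$ over the next block is at
least $k2^{-c-O(1)}$ times its sum over the present block. If $k$ is
large, these sums grow exponentially, and so $n-f(n)$ grows linearly.
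Selecting a length in the previous block shows in the same way that $f(n)$
grows linearly.

Two points require care. First, the selection rule cannot mention the $k$
sequences, since describing the places where they differ might cost far
more than $\log k$ bits. We use linear hash functions whose coefficients
are the digits of the block number. These separate any $k$ given sequences
on most blocks of every sufficiently long interval. Second, describing $q$
would spoil the bound $2^{c+\kappa}$. We therefore reserve a separate
arithmetic progression of lengths for each $q$.

\subsection{Construction}

For $b\geq1$, put $q=2^b$. For $t\in\N$ and $0\leq j<q$, define
\[
 n_b(t,j)=2^b\bigl(2(qt+j)+1\bigr),\qquad
 I_b(t)=\{n_b(t,j):0\leq j<q\}.
\]
Every positive even integer is $n_b(t,j)$ for exactly one triple
$(b,t,j)$, which can be computed from it. Moreover,
\begin{equation}\label{eq:location}
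 I_b(t)\subseteq[\,2q^2t,\ 2q^2(t+1)\,).
\end{equation}

Write $t=\sum_it_iq^i$ with $0\leq t_i<q$. Regard each digit as a word of
$b$ bits, and let $\bigoplus$ denote bitwise addition modulo $2$. The
\emph{pointer} of $Y$ at $(b,t)$ is
\[
 h_b(t,Y)=\bigoplus_{i:\,Y(i)=1}t_i\ \in\{0,\ldots,q-1\}.
\]
Since $t_i=0$ for $i\geq t$, the pointer depends only on $Y_t$. Thus
$h_b(t,\sigma)$ is defined for all words with $|\sigma|\geq t$, and in
particular when $|\sigma|\in I_b(t)\cup I_b(t+1)$.

\begin{lemma}\label{lem:hash}
Suppose that $Y_m\neq Y'_m$, and put $P=q^m$. For every $r\in\N$, exactly
$P/q$ of the integers $t\in[rP,(r+1)P)$ satisfy $h_b(t,Y)=h_b(t,Y')$.
\end{lemma}
\begin{proof}
On this interval the digits $t_0,\ldots,t_{m-1}$ take all possible values
and the other digits are constant. Choose $i<m$ with $Y(i)\neq Y'(i)$, and
fix every digit except $t_i$. The bitwise sum of the two pointers is then
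the bitwise sum of $t_i$ and a fixed word. It vanishes for exactly one
value of $t_i$.
\end{proof}

The pointer selects one length in each of two consecutive blocks:
\[
 n^-_b(t,Y)=n_b\bigl(t,h_b(t,Y)\bigr),\qquad
 n^+_b(t,Y)=n_b\bigl(t+1,h_b(t,Y)\bigr).
\]

\begin{lemma}\label{lem:transport}
There is $\kappa_0\in\N$ such that, for all $Y$, $b$ and $t$, the lengths
$n^\pm=n^\pm_b(t,Y)$ satisfy
\begin{align}
 2^{n^+-K(Y_{n^+})}&\geq2^{-\kappa_0}\sum_{n\in I_b(t)}2^{n-K(Y_n)},
 \label{eq:forward}\\
 2^{-K(Y_{n^-})}&\geq2^{-\kappa_0}\sum_{n\in I_b(t+1)}2^{-K(Y_n)}.
 \label{eq:backward}
\end{align}
\end{lemma}
\begin{proof}
For all $b$ and $t$, let each word $\sigma$ with $|\sigma|\in I_b(t)$
divide the mass $2^{-K(\sigma)}$ equally among its extensions of length
$n^+_b(t,\sigma)$. Let $\mu^+(\tau)$ be the total mass received by $\tau$.
The sets $I_b(t)$ are pairwise disjoint, so each word distributes its mass
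at most once. By Kraft's inequality, $\mu^+$ is a left-r.e.\ semimeasure.
All the words $Y_n$ with $n\in I_b(t)$ have the pointer $h_b(t,Y)$. Hence
\[
 \mu^+(Y_{n^+})\geq\sum_{n\in I_b(t)}2^{-K(Y_n)}\,2^{n-n^+}.
\]

Similarly, let each word $\sigma$ with $|\sigma|\in I_b(t+1)$ give the
mass $2^{-K(\sigma)}$ to its prefix of length $n^-_b(t,\sigma)$. The
masses received form a left-r.e.\ semimeasure $\mu^-$, and
\[
 \mu^-(Y_{n^-})\geq\sum_{n\in I_b(t+1)}2^{-K(Y_n)}.
\]
Apply \eqref{eq:coding} to $\mu^+$ and $\mu^-$. Neither semimeasure
depends on $Y$, $b$ or $t$, so neither does the constant.
\end{proof}

Now let $f\colon\N\to\mathbb Z$ and $c\in\N$. Put
\[
 S_b(t)=\sum_{n\in I_b(t)}2^{n-f(n)},\qquad
 T_b(t)=\sum_{n\in I_b(t)}2^{-f(n)}.
\]
The \emph{decoding class} $\mathcal D(f,c)$ consists of the sequences $Y$
such that, for all $b\geq1$ and $t\in\N$, the lengths
$n^\pm=n^\pm_b(t,Y)$ satisfy
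\begin{equation}\label{eq:decoding}
 2^{n^+-f(n^+)}\geq2^{-c-\kappa_0}S_b(t),\qquad
 2^{-f(n^-)}\geq2^{-c-\kappa_0}T_b(t+1).
\end{equation}
These conditions do not mention $K$. Each is decidable from $f$ and $Y_t$,
so $\mathcal D(f,c)$ is a $\Pi^0_1(f)$ class.

\subsection{Verification}

We show that the decoding class contains the band, and that it is small
unless $f$ is intermediate. Put $\kappa=\kappa_0+2$.

\begin{lemma}\label{lem:contains}
$\mathcal B(f,c)\subseteq\mathcal D(f,c)$.
\end{lemma}
\begin{proof}
Let $Y\in\mathcal B(f,c)$. In \eqref{eq:forward} and \eqref{eq:backward},
use $K_Y\geq f$ on the left and $K_Y\leq f+c$ on the right.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $f$ has bounded increments and that $\mathcal D(f,c)$ has at
least $2^{c+\kappa}$ members. Then $f$ satisfies \eqref{eq:intermediate}
with $\varepsilon=2^{-6(c+\kappa)-1}$ and some $d$.
\end{lemma}
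\begin{proof}
Put $k=2^{c+\kappa}$ and $b=3(c+\kappa)$, so that $q=k^3$. Choose a set
$\mathcal F\subseteq\mathcal D(f,c)$ with $k$ members, and choose $m$ such
that their prefixes of length $m$ are distinct. Put $P=q^m$ and
\[
 v_t=\bigl|\{h_b(t,Y):Y\in\mathcal F\}\bigr|.
\]
Different pointers select different terms of $S_b(t+1)$, and different
terms of $T_b(t)$. Therefore \eqref{eq:decoding} gives
\begin{equation}\label{eq:step}
 S_b(t+1)\geq v_t\,2^{-c-\kappa_0}S_b(t),\qquad
 T_b(t)\geq v_t\,2^{-c-\kappa_0}T_b(t+1).
\end{equation}

Fix $r$. By Lemma~\ref{lem:hash}, at most $\binom k2P/q\leq P/k$ of the
integers $t\in[rP,(r+1)P)$ have $v_t<k$. Since always $v_t\geq1$,
\[
 \sum_{t=rP}^{(r+1)P-1}\log v_t
 \geq P\Bigl(1-\frac1k\Bigr)\log k
 \geq P(\log k-1)=P(c+\kappa_0+1).
\]
Multiplying the inequalities \eqref{eq:step}, we obtain, for $r\leq r'$,
\begin{equation}\label{eq:period}
 S_b(r'P)\geq2^{(r'-r)P}S_b(rP),\qquad
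 T_b(rP)\geq2^{(r'-r)P}T_b(r'P).
\end{equation}

Put $L=2q^2P$. If $r=\lfloor n/L\rfloor$, then by \eqref{eq:location} each
of the $q$ elements of $I_b(rP)$ is within $L$ of $n$. As $f$ has bounded
increments,
\[
 \log S_b(rP)=n-f(n)+O(1),\qquad \log T_b(rP)=-f(n)+O(1).
\]
Here and below the constants may depend on $f$, $c$ and $\mathcal F$, but
not on the lengths. Let $n\leq n'$ and $r'=\lfloor n'/L\rfloor$. Since
$P/L=1/(2q^2)=\varepsilon$, we have $(r'-r)P\geq\varepsilon(n'-n)-P$.
Taking logarithms in \eqref{eq:period} now gives
\begin{align*}
 (n'-n)-\bigl(f(n')-f(n)\bigr)&\geq\varepsilon(n'-n)-O(1),\\
 f(n')-f(n)&\geq\varepsilon(n'-n)-O(1).
\end{align*}
These are the two inequalities in \eqref{eq:intermediate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decoding}]
We may assume that $\mathcal B(f,c)$ is nonempty, and then $f$ has bounded
increments. Since $f$ is not intermediate, Lemma~\ref{lem:growth} shows
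that $\mathcal D(f,c)$ has fewer than $2^{c+\kappa}$ members. It is a
finite $\Pi^0_1(f)$ class, so its members are recursive in $f$. By
Lemma~\ref{lem:contains}, it contains $\mathcal B(f,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:steering} shows that (3) implies (2), and (2)
implies (1). The $K$-degree of $X$ is
$\bigcup_c\mathcal B(K_X-c,2c)$. If (3) fails, each of these bands is
finite by Theorem~\ref{thm:decoding}, so (1) fails.
\end{proof}

The size of the list in Theorem~\ref{thm:decoding} cannot be reduced by
more than a constant factor.

\begin{proposition}\label{prop:sharp}
There is a constant $c_0$ such that, for every $c$, some function $f$ that
is not intermediate satisfies $|\mathcal B(f,c+2c_0)|\geq2^c$.
\end{proposition}
\begin{proof}
Put $Z=0^c10^\omega$ and $Y^\tau=0^c1\tau0^\omega$ for $\tau\in2^c$.
Replacing all bits after the first $1$ by zeros turns $Y^\tau_n$ into
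$Z_n$. Conversely, $Z_n$ determines how many bits of $\tau$ occur in
$Y^\tau_n$, and these bits can be appended to a description of $Z_n$.
Thus, for an absolute constant $c_0$,
\[
 K(Z_n)-c_0\leq K(Y^\tau_n)\leq K(Z_n)+c+c_0.
\]
Take $f=K_Z-c_0$. It is not intermediate, since $Z$ is recursive.
\end{proof}

\section{Consequences and further questions}\label{sec:consequences}

We first apply the classification to dimension and to upper bounds. We
then describe the uncountable degrees as a whole, and finally prove the
analogue for plain complexity.

\subsection{Dimension and upper bounds}

If $K_X$ satisfies \eqref{eq:intermediate}, then
\begin{equation}\label{eq:linear}
 \varepsilon n-O(1)\leq K(X_n)\leq(1-\varepsilon)n+O(1).
\end{equation}
Conversely, for each real $\alpha\in(0,1)$,
Proposition~\ref{prop:steering} gives an uncountable degree
$\mathbf l_\alpha$ with complexity function $\alpha n+O(1)$.

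\begin{corollary}\label{cor:countable}
Suppose that $\Dim(X)=1$, or that $\dim(X)=0$, or that $X$ contains
arbitrarily long runs of zeros. Then the $K$-degree of $X$ is countable.
Every integer-valued function $f=K_X+O(1)$ computes each of its members,
and so does $X\oplus\emptyset'$. This applies to every Kurtz random
sequence.
\end{corollary}
\begin{proof}
The first two hypotheses contradict \eqref{eq:linear}. The third
contradicts the lower bound in \eqref{eq:intermediate}, because
$K(\sigma0^k)\leq K(\sigma)+O(\log(k+2))$. Thus $K_X$ is not intermediate.
Apply Theorem~\ref{thm:decoding} to the functions $f-c$, and note that
$K_X\leq_TX\oplus\emptyset'$. For each $k$, the sequences omitting $0^k$
form a null $\Pi^0_1$ class, so Kurtz random sequences satisfy the third
hypothesis.
\end{proof}

In particular, no uncountable degree has a Kurtz random member.
Zhao~\cite[Proposition~2.2]{Zhao} proved this for $\mathbf l_{1/2}$, using
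the same estimate on runs of zeros.

Between the extreme values, dimension does not decide cardinality. Take a
member of $\mathbf l_\alpha$ and overwrite the positions in
$[2^k,2^k+k)$ by zeros for every $k$. This changes its complexity function
by $O(\log^2n)$. The result has both dimensions equal to $\alpha$, and its
degree is countable.

\begin{corollary}\label{cor:dimension}
For every $X\in\Cantor$:
\begin{enumerate}
\item $\dim(X)=1$ if and only if $X$ is above every uncountable $K$-degree;
\item $\dim(X)>0$ if and only if $X$ is above some uncountable $K$-degree;
\item $\Dim(X)<1$ if and only if $X$ is below some uncountable $K$-degree;
\item $\Dim(X)=0$ if and only if $X$ is below every uncountable $K$-degree.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:linear}, every uncountable degree
lies between $\mathbf l_\varepsilon$ and $\mathbf l_{1-\varepsilon}$ for
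some $\varepsilon>0$. In each statement we may therefore quantify only
over the degrees $\mathbf l_\alpha$. The statements then follow from the
formulas for $\dim$ and $\Dim$.
\end{proof}

\begin{corollary}\label{cor:cone}
Every $K$-degree has an upper bound $\mathbf b$ such that all $K$-degrees
$\mathbf d\geq\mathbf b$ are countable.
\end{corollary}
\begin{proof}
By \cite[Theorem~1.1]{Zhao}, every sequence has a $K$-upper bound $B$ with
$\dim(B)=1$. Every sequence above $B$ also has dimension one, so
Corollary~\ref{cor:countable} applies to it.
\end{proof}

The size of a cone can be measured by counting either sequences or
degrees. The two notions of countability agree.

\begin{corollary}
An upper or lower cone contains only countably many $K$-degrees if and
only if it contains only countably many sequences.
\end{corollary}
\begin{proof}
It suffices to show that a cone containing an uncountable degree contains
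uncountably many degrees. By \eqref{eq:linear}, such a cone contains
$\mathbf l_\alpha$ for all $\alpha$ sufficiently close to $1$ if it is an
upper cone, and for all $\alpha$ sufficiently close to $0$ if it is a
lower cone.
\end{proof}

\begin{question}
Is the set of uncountable degrees first-order definable in the partial
order of the $K$-degrees?
\end{question}

By Corollary~\ref{cor:dimension}, a positive answer would make effective
Hausdorff dimension one definable.

\subsection{The structure of the uncountable degrees}

Theorem~\ref{thm:main} and Proposition~\ref{prop:steering} identify the
uncountable $K$-degrees with the intermediate functions modulo bounded
error. The pointwise maximum and minimum of two intermediate functions are
intermediate. Thus the uncountable degrees form a distributive lattice,
whose joins and meets are joins and meets in the whole structure. The
description of this lattice involves no recursion theory.

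\begin{corollary}\label{cor:recursive}
Let $f\colon\N\to\mathbb Z$ be recursive. There is a sequence $X$ with
$K(X_n)=f(n)+O(1)$ if and only if $f$ is intermediate.
\end{corollary}
\begin{proof}
One direction is Proposition~\ref{prop:steering}. Suppose that
$K_X=f+O(1)$ and that $f$ is not intermediate. By
Theorem~\ref{thm:decoding}, $X$ is recursive, so $f(n)=K(n)+O(1)$. This is
impossible, since $K$ has no unbounded recursive lower bound.
\end{proof}

The sequences $X$ for which $K_X$ is not intermediate form a Borel set. It
is comeager and has measure one, since it contains all sequences with
arbitrarily long runs of zeros. On this set $\equiv_K$ is a countable
Borel equivalence relation. On the whole space it is $K_\sigma$, that is,
a countable union of compact sets, and it is as complicated as this
permits.

\begin{corollary}
Every $K_\sigma$ equivalence relation on a Polish space is Borel reducible
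to $\equiv_K$.
\end{corollary}
\begin{proof}
Rosendal~\cite{Rosendal} proved that every such relation is Borel
reducible to the relation $\sup_i|u(i)-v(i)|<\infty$ on
$\prod_{i\geq1}\{0,\ldots,i-1\}$. Divide $[0,\infty)$ into consecutive
intervals $J_i$ of length $8i$, with midpoints $m_i$, and put
\[
 f_u(n)=\frac n2+\max\Bigl\{0,\ u(i)-\frac{|n-m_i|}4\Bigr\}
 \qquad(n\in J_i).
\]
Then $f_u(0)=0$, all increments of $f_u$ lie in $[1/4,3/4]$, and
$\sup_n|f_u(n)-f_v(n)|=\sup_i|u(i)-v(i)|$. The construction in
Proposition~\ref{prop:steering} works with the same $L$ for all $u$.
Choosing the lexicographically least admissible block at each step gives a
continuous map $u\mapsto X^u$ with $K_{X^u}=f_u+O(1)$. This is the
required reduction.
\end{proof}

\subsection{Plain complexity}

The \emph{$C$-degree} of $X$ consists of the sequences $Y$ with
$C(Y_n)=C(X_n)+O(1)$. The numbers $2^{-C(\sigma)}$ are not summable, so
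the proof of Lemma~\ref{lem:transport} does not apply to them. We pass
instead to prefix-free complexity with a condition that is fixed on each
block.

We use a form of Levin's relation between the two complexities. For
$s\in\N$ and $e\in\mathbb Z$,
\begin{equation}\label{eq:levin}
 \begin{split}
 &\min\{C(\sigma),K(\sigma\mid s)\}\leq s+e\\
 &\qquad\Longrightarrow\quad
 \max\{C(\sigma),K(\sigma\mid s)\}\leq s+e+O(\log(|e|+2)).
 \end{split}
\end{equation}
Indeed, the words satisfying the hypothesis form an r.e.\ set, uniformly
in $s$ and $e$, with fewer than $2^{s+e+2}$ elements. Describe a member by
a self-delimiting code for $e$ followed by its index in exactly $s+e+2$
bits. Given $s$, this description is self-delimiting. It is also a plain
description, because $s$ can be recovered from its length.

\begin{theorem}\label{thm:plain}
The $C$-degree of $X$ is uncountable if and only if $n\mapsto C(X_n)$ is
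intermediate. In that case it contains a nonempty perfect set.
\end{theorem}
\begin{proof}
Put $f(n)=C(X_n)$. If $f$ is intermediate, apply
Proposition~\ref{prop:steering}. Conversely, suppose that the degree is
uncountable. Then for some $c$, infinitely many sequences $Y$ satisfy
$|C(Y_n)-f(n)|\leq c$ for all $n$.

Let $b\geq2$, put $q=2^b$, and let $\mathcal F$ be a set of $q$ such
sequences. Choose $m$ such that their prefixes of length $m$ are distinct,
and put $P=q^m$. We write $\lesssim$ and $\approx$ for inequality and
equality up to an error $O(\log b)$, where the implied constant depends
only on $c$. Describing $b$ or $q$ falls within this error. The blocks are
now the intervals $[tq,(t+1)q]$. Put
\[
 \Delta_t=f((t+1)q)-f(tq),\qquad H_t=\{h_b(t,Y):Y\in\mathcal F\}.
\]
For every $t$, deleting or appending $q$ bits gives
\begin{equation}\label{eq:trivial}
 0\lesssim\Delta_t\lesssim q.
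\end{equation}

Call $t$ \emph{good} if $|H_t|\geq q/3$. Count the ordered pairs of
distinct members of $\mathcal F$ having the same pointer at $(b,t)$. By
Lemma~\ref{lem:hash}, the average of this number over $[rP,(r+1)P)$ is
$q-1$. It is therefore at most $2q$ for at least half of these $t$. For
such a $t$, the squares of the sizes of the fibers of $h_b(t,\cdot)$ on
$\mathcal F$ sum to at most $3q$. The Cauchy--Schwarz inequality then
gives $|H_t|\geq q^2/(3q)$. Thus at least half of the integers in each
interval $[rP,(r+1)P)$ are good. We claim that every good $t$ satisfies
\begin{equation}\label{eq:good}
 b\lesssim\Delta_t\lesssim q-b.
\end{equation}

\smallskip
\noindent\emph{The lower bound.}
Put $z=f((t+1)q)$. Given $j\in H_t$, choose $Y\in\mathcal F$ with
$h_b(t,Y)=j$. The word $Y_{tq+j}$ is computable from $Y_{(t+1)q}$ and $b$,
so $C(Y_{tq+j})\lesssim z$. Hence $C(X_{tq+j})\lesssim z$, and by
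\eqref{eq:levin},
\[
 K(X_{tq+j}\mid z)\lesssim z\qquad(j\in H_t).
\]
Let each word $\sigma$ give the mass $2^{-K(\sigma\mid z)}$ to its prefix
of length $q\lfloor|\sigma|/q\rfloor$. This defines a left-r.e.\
semimeasure, uniformly in $z$ and $b$, in which $X_{tq}$ receives at least
$(q/3)2^{-z-O(\log b)}$. By the coding theorem,
$K(X_{tq}\mid z)\lesssim z-b$. Now \eqref{eq:levin} gives
$f(tq)\lesssim z-b$.

\smallskip
\noindent\emph{The upper bound.}
This time put $z=f(tq)$, and let $j\in H_t$. Every word $\sigma$ of length
$tq+j$ determines $j$, given $b$. Also $K(j\mid s)=O(b)$ for every $s$, so
this number has a description of length $O(\log b)$. By \eqref{eq:chain},
\[
 K(\sigma\mid s)\approx K(j\mid s)+K(\sigma\mid j,s).
\]
The conditions $(j,z)$ and $(j,z+j)$ are computable from each other.
Consequently
\[
 K(\sigma\mid z+j)\approx K(\sigma\mid z)+e_j,\qquad
 e_j=K(j\mid z+j)-K(j\mid z).
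\]
The integer $e_j$ does not depend on $\sigma$, and $|e_j|=O(b)$. Applying
\eqref{eq:levin} with $s=z+j$, we find that every $\sigma$ of length
$tq+j$ satisfies
\begin{equation}\label{eq:transfer}
 K(\sigma\mid z)\lesssim z+j
 \quad\Longleftrightarrow\quad C(\sigma)\lesssim z+j+e_j.
\end{equation}
In each direction, the implied constant of the conclusion depends only on
that of the hypothesis.

Choose $Y\in\mathcal F$ with $h_b(t,Y)=j$. By \eqref{eq:levin},
$K(Y_{tq}\mid z)\lesssim z$. A machine which has recovered $b$ and
$Y_{tq}$ can compute $j$ and read $j$ further bits, so
$K(Y_{tq+j}\mid z)\lesssim z+j$. The plain complexities of $Y_{tq+j}$ and
$X_{tq+j}$ differ by at most $c$. Using \eqref{eq:transfer} first for
$Y_{tq+j}$ and then for $X_{tq+j}$, we obtain
\[
 K(X_{tq+j}\mid z)\lesssim z+j\qquad(j\in H_t).
\]
Let each word $\sigma$ divide the mass $2^{-K(\sigma\mid z)}$ equally
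among its extensions of length $q(\lfloor|\sigma|/q\rfloor+1)$. The word
$X_{(t+1)q}$ receives at least $(q/3)2^{-z-q-O(\log b)}$. Hence
\[
 K(X_{(t+1)q}\mid z+q)\approx K(X_{(t+1)q}\mid z)\lesssim z+q-b.
\]
By \eqref{eq:levin} with $s=z+q$, we get $f((t+1)q)\lesssim z+q-b$. This
proves \eqref{eq:good}.

\smallskip
Sum \eqref{eq:good} over the good $t\in[rP,(r+1)P)$ and \eqref{eq:trivial}
over the others. With $L=Pq$, this gives, for every $r$,
\[
 P\Bigl(\frac b2-O(\log b)\Bigr)\leq f((r+1)L)-f(rL)
 \leq L-P\Bigl(\frac b2-O(\log b)\Bigr).
\]
The implied constants do not depend on $b$, $\mathcal F$ or $r$. If $b$ is
sufficiently large, then $1\leq f((r+1)L)-f(rL)\leq L-1$ for all $r$.
Since $f$ has bounded increments, it satisfies \eqref{eq:intermediate}
with $\varepsilon=1/L$.
\end{proof}

\begin{question}
Does Theorem~\ref{thm:decoding} hold for plain complexity, with the same
bound $2^{c+O(1)}$?
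\end{question}

\end{document}
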